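\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ab}{\bar\alpha}

\title{\bf \Large A threshold in the ratio of $\Psi(2s)$ and $J/\Psi$ photoproduction cross-sections that separates linear from non-linear QCD evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ratio of $\Psi(2s)$ and $J/\Psi$ photoproduction cross-sections that rises with energy has been proposed as a signal of gluon saturation. We replace this criterion by inequalities which we derive from the leading order Balitsky-Fadin-Kuraev-Lipatov (BFKL) and Balitsky-Kovchegov (BK) equations, without a diffusion or saddle point approximation. The rise requires neither a node in the $\Psi(2s)$ wave function nor a non-linear term. What separates the two equations is a threshold, fixed by one moment of each wave function overlap and independent of target and coupling. For a dilute initial condition, BFKL evolution with fixed or parent dipole running coupling never takes the forward ratio above the threshold. At fixed coupling the ratio converges to it, so the bound is optimal. BK evolution from the same input exceeds the threshold at finite energy. At fixed coupling we further show that the Golec-Biernat W\"usthoff model bounds the BK ratio from below at equal $J/\Psi$ cross-section. The conditions we impose on the overlaps are proven for any potential model at leading non-relativistic order, and the threshold is evaluated for the harmonic oscillator.
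\end{abstract}

\section{Introduction}
\label{sec:intro}

Charmonium photoproduction in ultra-peripheral collisions probes the gluon distribution of protons and nuclei at a scale set by the charm mass and at very small $x=M_V^2/W^2$, with $M_V$ the meson mass and $W$ the photon-target energy. In this region the linear Balitsky-Fadin-Kuraev-Lipatov (BFKL) equation \cite{BFKL} is expected to give way to the non-linear Balitsky-Kovchegov (BK) equation \cite{BK}. Recent assessments of the non-linear term rest on numerical solutions, see e.g.\ \cite{PR,HR,KNO}, and therefore on a particular initial condition and a particular value of the coupling. An observable with a bound that does not depend on these choices would be a useful complement.

The ratio of $\Psi(2s)$ and $J/\Psi$ cross-sections is a natural candidate, and both states are being measured on lead \cite{ALICE}. It has long been known that the two mesons scan different dipole sizes \cite{NNZ} and that their ratio grows with energy in dipole models \cite{NNPZZ,CNKP}. In \cite{HP} it was found to grow for a non-linear gluon distribution and to be nearly constant for a linear one. Alcazar Peredo and Hentschinski \cite{AH} confirmed this for the Golec-Biernat W\"usthoff (GBW) \cite{GBW} and Bartels Golec-Biernat Kowalski \cite{BGK} models and their linearized versions, and attributed the growth to the node of the $\Psi(2s)$. Cepila, Contreras and Vaculciak \cite{CCV} then solved a collinearly improved, impact parameter dependent BK equation with and without its non-linear term. They found a steeper rise with that term, but also that the linear ratio is not flat, except for charmonium at small momentum transfer. These studies leave open how large a rise linear evolution can produce, and hence which measurement would exclude it.

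We answer this question for the leading order kernel. Linear evolution from a dilute initial condition can raise the ratio up to the value it takes for a dipole cross-section $\sigma\propto r$, and no further, while non-linear evolution always goes beyond that value. That BFKL evolution selects $\sigma\propto r$ at asymptotic energies is classical. What is new, to our knowledge, is that this value bounds the ratio at every energy, also with running coupling, together with the lower bounds for BK evolution.

Our tools are borrowed from elsewhere. We use the form of the BFKL kernel as a symmetric jump process \cite{MO,PMS}, the reflection (moving plane) method for non-local equations \cite{JW,CWNH}, and single crossing arguments \cite{Karlin}. We also use subsolutions as in the theory of reaction-diffusion fronts \cite{AW}, whose relevance for the BK equation was pointed out in \cite{MP}. The versions we need are derived below.

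Sec.~\ref{sec:setup} introduces the amplitudes, the conditions on the overlaps and the evolution equations. In Sec.~\ref{sec:ratio} we derive the bounds and evaluate them for an explicit wave function. Sec.~\ref{sec:concl} contains our conclusions and the limits of the analysis.

\section{Photoproduction amplitudes}
\label{sec:setup}

We label $J/\Psi$ by $V=1$ and $\Psi(2s)$ by $V=2$, and write $Y=\ln(x_0/x)$. As in \cite{AH}, the imaginary part of the forward amplitude and the forward cross-section are
\begin{align}
\label{eq:amp}
A_V(Y)&=2\pi\int_0^\infty dr\, r\,\Sigma_V(r)\,\sigma(r,Y), &
\frac{d\sigma_V}{dt}\bigg|_{t=0}&=\frac{A_V^2}{16\pi}\left(1+\tan^2\frac{\pi\lambda_V}{2}\right).
\end{align}
Here $\sigma$ is the dipole cross-section, $\Sigma_V$ the photon-meson overlap integrated over the momentum fraction, and $\lambda_V=d\ln A_V/dY$. Our results concern
\begin{align}
R(Y)=A_2(Y)/A_1(Y).
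\end{align}
We choose $\Sigma_2>0$ at small $r$. For $R>0$, which is the case in the usual models, bounds on $R$ are bounds on $R^2$. The latter is the ratio of forward cross-sections at equal $x$, once the real part factors have been divided out.

\subsection{Wave function overlap}
\label{sec:overlap}

We take the overlaps to be continuous, at most logarithmically singular at $r=0$ and at least exponentially decreasing, with $\Sigma_1>0$. For $\sigma\propto r^{2\gamma}$ the ratio equals
\begin{align}
\label{eq:rho}
\rho(\gamma)&=\frac{\int_0^\infty dr\,r^{1+2\gamma}\,\Sigma_2(r)}{\int_0^\infty dr\,r^{1+2\gamma}\,\Sigma_1(r)}, & \rho_c&\equiv\rho(1/2).
\end{align}
Thus $\rho(1)$ corresponds to color transparency and $\rho(0)$ to a black disk. The threshold will be $\rho_c$. The function $D=\Sigma_2-\rho_c\Sigma_1$ obeys $\int dr\,r^2D=0$ and must change sign. We assume throughout that it does so only once:
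\begin{align}
\label{eq:W}
D(r)>0\quad\text{for }r<r_c,\qquad D(r)<0\quad\text{for }r>r_c. \tag{W}
\end{align}
Writing $\int dr\,r^{1+2\gamma}D=\int dr\,r^2D\,(r^{2\gamma-1}-r_c^{2\gamma-1})$, we see that \eqref{eq:W} implies
\begin{align}
\label{eq:order}
\rho(1)<\rho_c<\rho(0).
\end{align}

Since $\rho_c$ is a weighted mean of $q=\Sigma_2/\Sigma_1$, condition \eqref{eq:W} holds whenever $q$ is strictly decreasing. This is the case in every potential model at leading non-relativistic order, by which we mean
\begin{align}
\label{eq:NR}
\Sigma_V(r)\propto K_0(m r)\,\phi_V(r).
\end{align}
Here $m$ is the charm mass and $\phi_V$ the radial wave function. This form follows from the overlap of \cite{AH} if one drops the $K_1$ term and expands around momentum fraction $1/2$, so that the integral over that fraction sets the longitudinal separation to zero. With $g_V=r\phi_V$ and energies $E_2>E_1$, the Schr\"odinger equation gives
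\begin{align}
(g_2'g_1-g_1'g_2)'=-m(E_2-E_1)\,g_1g_2 .
\end{align}
The Wronskian vanishes at $r=0$ and $r=\infty$, and $g_1g_2$ changes sign once, from positive to negative. The Wronskian is therefore negative, and so is $q'=(g_2'g_1-g_1'g_2)/g_1^2$.

Condition \eqref{eq:W} leads to a useful representation of the distance to the threshold. The function
\begin{align}
H(r)=\int_0^r dr'\,r'^2D(r')
\end{align}
increases from $0$ to $h_c=H(r_c)$ and then decreases to $0$. For $0<h<h_c$ let $r_-(h)<r_+(h)$ be the two solutions of $H(r)=h$. Using $h$ as integration variable on each side of $r_c$, we obtain
\begin{align}
\label{eq:pair}
A_2-\rho_cA_1=2\pi\int_0^{h_c}dh\left[\frac{\sigma(r_-,Y)}{r_-}-\frac{\sigma(r_+,Y)}{r_+}\right].
\end{align}
The sizes paired in this way define the length
\begin{align}
\label{eq:rstar}
r_*^2=\sup_{0<h<h_c}r_-(h)\,r_+(h)\;\geq\; r_c^2 .
\end{align}
It is finite if $D$ stays away from zero as $r\to0$, as it does for Eq.~\eqref{eq:NR}, because then $r_-=O(h^{1/3})$ and $r_+=O(\ln 1/h)$ for $h\to0$.

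\subsection{Dipole evolution}
\label{sec:evol}

With $r_1=|\mathbf z|$, $r_2=|\mathbf r-\mathbf z|$ and $N_i=N(r_i,Y)$, the evolution equations read
\begin{align}
\label{eq:evol}
\partial_YN&=\ab(r)\,B_\kappa[N], &
B_\kappa[N]&=\int\frac{d^2\mathbf z}{2\pi}\frac{r^2}{r_1^2r_2^2}\left[N_1+N_2-N-\kappa N_1N_2\right].
\end{align}
For $\kappa=1$ this is the BK equation for a homogeneous target, with $\sigma=\sigma_0N$ and $0\le N\le1$. For $\kappa=0$ it is the BFKL equation, and $N$ may be replaced by $\sigma$. No homogeneity is needed in that case, since the linear equation closes after integration over impact parameter and azimuth. The coupling $\ab=\alpha_sN_c/\pi$ is positive, non-decreasing in $r$ and bounded by $\ab_m$. This includes a fixed coupling and a parent dipole running coupling frozen in the infrared.

In terms of $y\propto r^2$, the linear operator has the standard form
\begin{align}
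\label{eq:1d}
B_0[\sigma](y)=\int_0^1\frac{dv}{1-v}\left[\frac{\sigma(vy)}{v}+\sigma(y/v)-2\sigma(y)\right],
\end{align}
with eigenvalue $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$ on $y^\gamma$. We write $\chi_c=\chi(1/2)=4\ln2$. Setting $u=\sigma/r$, $\tau=\ln r^2$ and $v=e^{-s}$, one finds $\partial_Yu=\ab\,Lu$ with
\begin{align}
\label{eq:L}
Lu(\tau)&=\int_{-\infty}^\infty d\tau'J(\tau-\tau')\left[u(\tau')-u(\tau)\right]+\chi_c\,u(\tau), & J(s)&=\frac{1}{2\sinh(|s|/2)} .
\end{align}
The kernel $J$ is positive, even and decreasing in $|s|$.

We consider regular solutions, whose existence we take for granted. By regular we mean continuous, continuously differentiable in $Y$ and locally Lipschitz in $r$, with $N/r\to0$ for $r\to0$ and $r\to\infty$, uniformly on bounded intervals of $Y$. All integrals in Eqs.~\eqref{eq:evol}--\eqref{eq:L} then converge absolutely. For the linear equation we require of the initial condition $\sigma_{\rm in}>0$ that
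\begin{align}
\label{eq:I}
\sigma_{\rm in}\text{ is non-decreasing},\qquad \sigma_{\rm in}/r^2\text{ is non-increasing},\qquad\int_0^\infty dr\,\sigma_{\rm in}/r^2<\infty. \tag{I}
\end{align}
The GBW and McLerran-Venugopalan (MV) \cite{MV} forms satisfy \eqref{eq:I}.

\subsection{Comparison of solutions}
\label{sec:comp}

We call a regular function a subsolution if $\partial_YN\le\ab B_\kappa[N]$, and a supersolution if the opposite inequality holds. For $\kappa=1$ both must take values in $[0,1]$. The following comparison principle holds: \emph{if a subsolution $N^-$ lies below a supersolution $N^+$ at $Y=0$, it does so for all $Y$.}

To prove this, set $d=N^--N^+$ and $\bar N=(N^-+N^+)/2$, and take $\Lambda>\ab_m\chi_c$. If $d$ is positive somewhere in $0\le Y\le Y_1$, then $e^{-\Lambda Y}d/r$ attains a positive maximum on this strip at some $(r,Y)$ with $Y>0$. At that point $\partial_Yd\ge\Lambda d$ and $d_i\le d\,r_i/r$. Since $0\le1-\kappa\bar N\le1$,
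\begin{align}
B_\kappa[N^-]-B_\kappa[N^+]&=\int\frac{d^2\mathbf z}{2\pi}\frac{r^2}{r_1^2r_2^2}\left[d_1(1-\kappa\bar N_2)+d_2(1-\kappa\bar N_1)-d\right]\notag\\
&\le\frac dr\,B_0[r]=\chi_c\,d .
\end{align}
Hence $\partial_Yd\le\ab_m\chi_cd<\Lambda d$, which is a contradiction.

\section{Bounds on the $\Psi(2s)$ over $J/\Psi$ ratio}
\label{sec:ratio}

\subsection{The ratio in dipole models}
\label{sec:models}

We first identify the origin of the rise found in \cite{AH}. Let $\langle\cdot\rangle$ denote the average with the positive weight $r\,\Sigma_1\sigma$, and let $\lambda(r)=\partial_Y\ln\sigma$. Then $R=\langle q\rangle$ and
\begin{align}
\label{eq:cov}
\frac{dR}{dY}=\langle q\lambda\rangle-\langle q\rangle\langle\lambda\rangle=\frac12\big\langle[q(r)-q(r')][\lambda(r)-\lambda(r')]\big\rangle ,
\end{align}
where $r$ and $r'$ are averaged independently. If $q$ decreases, the ratio rises whenever small dipoles grow faster than large ones. The sign of $q$ plays no role, so a node is not required.

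For the GBW amplitude $N_Q(r)=1-e^{-y}$, $y=r^2Q^2/4$, the derivative
\begin{align}
\label{eq:slope}
\frac{\partial\ln N_Q}{\partial\ln Q^2}=\frac{y}{e^y-1}
\end{align}
is strictly decreasing in $r$. For strictly decreasing $q$, the GBW ratio $R_{\rm GBW}(Q)$ therefore increases strictly from $\rho(1)$ at $Q\to0$ to $\rho(0)$ at $Q\to\infty$.

Condition \eqref{eq:W} alone already gives a unique crossing of the threshold. By Eq.~\eqref{eq:slope}, $N_Q(r)/N_Q(r_c)$ increases with $Q$ for $r<r_c$ and decreases for $r>r_c$. Hence $\int dr\,rD\,N_Q(r)/N_Q(r_c)$ increases strictly with $Q$. By Eq.~\eqref{eq:order} it is negative for small $Q$ and positive for large $Q$. There is thus one scale $Q_\times$ with
\begin{align}
\label{eq:Qx}
R_{\rm GBW}(Q)<\rho_c\quad\text{for }Q<Q_\times,\qquad R_{\rm GBW}(Q)>\rho_c\quad\text{for }Q>Q_\times .
\end{align}

The linearized GBW model has the constant ratio $\rho(1)$. However, $\sigma\propto r^2$ is not a solution of the BFKL equation, because $\chi$ has a pole at $\gamma=1$. We therefore turn to the equation itself.

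\subsection{An upper bound for linear evolution}
\label{sec:linear}

In view of Eqs.~\eqref{eq:pair} and \eqref{eq:rstar} we define
\begin{align}
\label{eq:delta}
\delta(Y)=\sup\left\{\frac{\sigma(r',Y)}{r'}-\frac{\sigma(r'',Y)}{r''}\;:\;r'\le r'',\ r'r''\le r_*^2\right\}\;\ge0 .
\end{align}
We call an initial condition \emph{dilute} if $\delta(0)=0$. We show below that this includes the GBW form with $Q\le2/r_*$.

\medskip
\noindent{\bf Result 1.} \emph{For BFKL evolution with initial condition \eqref{eq:I} and any coupling allowed in Sec.~\ref{sec:evol},}
\begin{align}
\label{eq:ceiling}
A_2(Y)-\rho_cA_1(Y)\le2\pi h_c\,\delta(0)\,e^{\ab_m\chi_cY}.
\end{align}
\emph{In particular, for a dilute initial condition}
\begin{align}
R(Y)\le\rho_c\qquad\text{for all }Y\ge0 .
\end{align}

We first show that $Lu\ge0$ at all rapidities. Condition \eqref{eq:I} gives $\sigma_{\rm in}(vy)/v\ge\sigma_{\rm in}(y)$ and $\sigma_{\rm in}(y/v)\ge\sigma_{\rm in}(y)$ for $v<1$. By Eq.~\eqref{eq:1d}, $\sigma_{\rm in}$ is a $Y$-independent subsolution, so $\sigma(r,\Delta Y)\ge\sigma_{\rm in}(r)$. A second use of the comparison principle gives $\sigma(r,Y+\Delta Y)\ge\sigma(r,Y)$. Hence $Lu=\partial_Yu/\ab\ge0$.

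Now fix $b\le\ln r_*^2$, write $\bar\tau=2b-\tau$, and consider
\begin{align}
w(\tau,Y)=u(\tau,Y)-u(\bar\tau,Y).
\end{align}
For $\tau\ge b$ we have $w(\tau,0)\ge-\delta(0)$. Since $L$ commutes with the reflection and $\ab$ is non-decreasing, we find for $\tau>b$
\begin{align}
\label{eq:wineq}
\partial_Yw(\tau)=\ab(\tau)\,Lw(\tau)+\left[\ab(\tau)-\ab(\bar\tau)\right]Lu(\bar\tau)\;\ge\;\ab(\tau)\,Lw(\tau).
\end{align}
Using $w(\bar\tau')=-w(\tau')$, we fold the integral in Eq.~\eqref{eq:L} onto $\tau'>b$:
\begin{align}
\label{eq:fold}
Lw(\tau)={}&\int_b^\infty d\tau'\left[J(\tau-\tau')-J(\tau-\bar\tau')\right]\left[w(\tau')-w(\tau)\right]\notag\\
&+\left[\chi_c-2\int_b^\infty d\tau'J(\tau-\bar\tau')\right]w(\tau).
\end{align}
The difference of kernels is non-negative because $|\tau-\tau'|\le\tau-\bar\tau'$. At a negative minimum of $w$ over $\tau\ge b$ we therefore have $Lw\ge\chi_cw$.

Take $\Lambda>\ab_m\chi_c$ and suppose that $e^{-\Lambda Y}w<-\delta(0)$ somewhere in $\tau\ge b$, $0\le Y\le Y_1$. Since $w$ vanishes at $\tau=b$ and for $\tau\to\infty$, the minimum of $e^{-\Lambda Y}w$ is attained at some $\tau>b$, $Y>0$. There $\partial_Yw\le\Lambda w$. But $w<0$ at this point, so Eqs.~\eqref{eq:wineq} and \eqref{eq:fold} give $\partial_Yw\ge\ab_m\chi_cw>\Lambda w$, a contradiction. Letting $\Lambda$ decrease to $\ab_m\chi_c$, we obtain $w\ge-\delta(0)e^{\ab_m\chi_cY}$.

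Every pair in Eq.~\eqref{eq:delta} is of the form $(\bar\tau,\tau)$ with $b=\ln(r'r'')$. Hence $\delta(Y)\le\delta(0)e^{\ab_m\chi_cY}$, and Eq.~\eqref{eq:pair} yields Eq.~\eqref{eq:ceiling}. This proves Result 1.

It remains to show that \emph{the GBW form is dilute for $Q\le2/r_*$}. Up to a constant, $N_Q/r$ equals $f(y)=(1-e^{-y})/\sqrt y$, and we need $f(y')\le f(y'')$ for $y'\le y''$ with $y'y''\le1$. The logarithmic slope of $f$ is $y/(e^y-1)-1/2$, which decreases with $y$. At fixed $y''/y'$ the worst case is therefore $y'y''=1$, and it suffices to prove $f(y)\ge f(1/y)$ for $y\ge1$.

For $s\le7/4$ one has $e^s-1\le s+s^2$, so the slope at $s$ is at least $1/(1+s)-1/2$. This expression is odd in $\ln s$, and integration from $1/y$ to $y$ gives the claim for $y\le7/4$. For $y\ge7/4$,
\begin{align}
y\,(1-e^{-1/y})\le1-\frac1{2y}+\frac1{6y^2}\le1-\frac1{3y}\le1-e^{-y},
\end{align}
which is again the claim.

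Positive superpositions of dilute cross-sections are dilute. The bound $R\le\rho_c$ thus holds for GBW input with any impact parameter profile whose saturation scale nowhere exceeds $2/r_*$. Some such restriction is necessary, since for $Q>Q_\times$ the ratio starts above $\rho_c$. For the MV form, the logarithm at very small $r$ makes $\delta(0)$ non-zero, and Eq.~\eqref{eq:ceiling} limits the resulting excess.

\medskip
\noindent{\bf Result 2.} \emph{For BFKL evolution at fixed coupling and any initial condition \eqref{eq:I}, $R(Y)\to\rho_c$ as $Y\to\infty$.}
\medskip

This is the usual dominance of $\gamma=1/2$. Let $\hat u(\nu)$ and $\Phi_V(\nu)$ be the Fourier transforms in $\tau$ of $\sigma_{\rm in}/r$ and $r^3\Sigma_V$. They are bounded and continuous, with $\hat u(0)>0$ and $\Phi_1(0)>0$. Solving Eq.~\eqref{eq:L} by Fourier transformation gives
\begin{align}
A_V(Y)=\frac12\int_{-\infty}^\infty d\nu\,\Phi_V(-\nu)\,\hat u(\nu)\,e^{\ab Y\chi(1/2+i\nu)} .
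\end{align}
The function $\chi(1/2+i\nu)=\chi_c-\int ds\,J(s)(1-\cos\nu s)$ is real, has a unique maximum at $\nu=0$, and behaves as $-2\ln|\nu|$ for large $|\nu|$. For $2\ab Y>1$ the exponential can be normalized to a probability density in $\nu$, and this density concentrates at $\nu=0$ as $Y\to\infty$. Hence $R\to\Phi_2(0)/\Phi_1(0)=\rho_c$.

Result 2 shows that the constant in Result 1 cannot be lowered. It also shows that a rise by itself does not signal non-linear evolution. Starting from GBW input with $Q<Q_\times$, the linear equation takes the ratio through every value between $R_{\rm GBW}(Q)$ and $\rho_c$.

\subsection{Lower bounds for non-linear evolution}
\label{sec:nonlinear}

For the BK equation we assume that, for some $Q_0>0$ and $\alpha_0>0$,
\begin{align}
\label{eq:BKin}
N(r,0)&\ge1-e^{-r^2Q_0^2/4}, & \ab(r)&\ge\frac{\alpha_0}{1+\ln_+\!\big(4/(r^2Q_0^2)\big)},
\end{align}
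where $\ln_+=\max(\ln,0)$. This covers GBW and MV input, with a fixed or a frozen one-loop coupling.

\medskip
\noindent{\bf Result 3.} \emph{Under the conditions \eqref{eq:BKin}, the BK solution obeys}
\begin{align}
\label{eq:sub}
N(r,Y)&\ge\frac{y}{1+y}, & y&=\frac{r^2Q_0^2}{4}\,e^{\ell(Y)}, & \ell(Y)&=\sqrt{4+\alpha_0Y}-2 .
\end{align}
\emph{Consequently $R(Y)\to\rho(0)>\rho_c$, and the ratio stays above the threshold from some finite rapidity on.}
\medskip

We show that $n=y/(1+y)$ is a subsolution. Eq.~\eqref{eq:1d} gives
\begin{align}
B_0[n]=n\left[\ln(1+y)+\ln(1+1/y)\right].
\end{align}
For the quadratic term we introduce a Feynman parameter $\beta$ and use $y\ge y^2/(1+y)$:
\begin{align}
B_0[n]-B_1[n]&=\frac y2\int_0^1\frac{d\beta}{1+\beta(1-\beta)y}\le\frac y2\int_0^1\frac{(1+y)\,d\beta}{(1+\beta y)(1+(1-\beta)y)}\notag\\
&=n\ln(1+y)\left[1+\frac1{y(2+y)}\right].
\end{align}
Next we use $\ln(1+y)\le y(2+y)/[2(1+y)]$ and $(1+y)\ln(1+1/y)\ge M$, where $M=\max(1,\ln1/y)$. This gives
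\begin{align}
B_1[n]\ge\frac{y}{(1+y)^2}\left[(1+y)\ln(1+1/y)-\frac12\right]\ge\frac M2\,\frac y{(1+y)^2} .
\end{align}
The denominator in the bound \eqref{eq:BKin} on $\ab$ is at most $1+\ell+\ln_+(1/y)\le(2+\ell)M$. Therefore
\begin{align}
\ab B_1[n]\ge\frac{\alpha_0}{2(2+\ell)}\,\frac y{(1+y)^2}=\ell'(Y)\,y\frac{dn}{dy}=\partial_Yn .
\end{align}
At $Y=0$ we have $n\le1-e^{-y}\le N$, so the comparison principle gives Eq.~\eqref{eq:sub}. Thus $N\to1$ for every $r$, and dominated convergence in Eq.~\eqref{eq:amp} gives $R\to\rho(0)$.

The rate in Eq.~\eqref{eq:sub} is far from optimal. At fixed coupling one can say more precisely when the threshold is passed. Let $S=1-N$ and $\Omega=-\ln S$.

\medskip
\noindent{\bf Result 4.} \emph{Let the coupling be fixed and let $\Omega(r,0)/r^2$ be positive and non-increasing, as for GBW and MV input. Then the following hold for the BK solution at every $Y$.}
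\begin{enumerate}
\item[(a)] \emph{$\Omega(r,Y)/r^2$ is non-increasing in $r$.}
\item[(b)] \emph{If $N(r_c,Y)>N_\times\equiv1-e^{-r_c^2Q_\times^2/4}$, then $R(Y)>\rho_c$.}
\item[(c)] \emph{If $q$ is strictly decreasing, then $R(Y)\ge R_{\rm GBW}(Q)$, where $Q$ is chosen such that the GBW model with the same $\sigma_0$ has the same $J/\Psi$ amplitude.}
\end{enumerate}

For (a), take $c\ge1$. By scale invariance $N(\sqrt c\,r,Y)$ is a solution. Convexity of the $c$-th power gives $cS^{c-1}(S_1S_2-S)\le(S_1S_2)^c-S^c$, and hence
\begin{align}
\partial_Y(1-S^c)\ge\ab\int\frac{d^2\mathbf z}{2\pi}\frac{r^2}{r_1^2r_2^2}\left[S^c-S_1^cS_2^c\right]=\ab B_1[1-S^c] .
\end{align}
So $1-S^c$ is a supersolution. By assumption it lies above $N(\sqrt c\,r,Y)$ at $Y=0$, and therefore at all $Y$. This is the inequality $\Omega(\sqrt c\,r,Y)\le c\,\Omega(r,Y)$, which proves (a).

For any $Q$, the difference $N-N_Q$ has the sign of $\Omega/r^2-Q^2/4$. By (a), it can change sign only once, and only from positive to negative. For (b), choose $Q$ such that $N_Q(r_c)=N(r_c,Y)$, so that $Q>Q_\times$. Then $D\,(N-N_Q)\ge0$ for all $r$, and Eq.~\eqref{eq:Qx} gives
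\begin{align}
\int dr\,rD\,N\ge\int dr\,rD\,N_Q>0 .
\end{align}
For (c), we have $\int dr\,r\,\Sigma_1(N-N_Q)=0$. There is thus an $\bar r$ with $N\ge N_Q$ below it and $N\le N_Q$ above it, and
\begin{align}
\int dr\,r\,\Sigma_2\,(N-N_Q)=\int dr\,r\,\Sigma_1\,[q(r)-q(\bar r)]\,(N-N_Q)\ge0 .
\end{align}
This completes the proof. At a given $J/\Psi$ amplitude, the GBW model thus yields the smallest ratio that this class of BK solutions can have.

\subsection{Results at cross-section level}
\label{sec:numbers}

We now evaluate the threshold for Eq.~\eqref{eq:NR} with oscillator wave functions,
\begin{align}
\phi_1&=e^{-ar^2}, & \phi_2&=\sqrt{3/2}\,\left(1-\tfrac43ar^2\right)e^{-ar^2}, & a&=m\omega/4 .
\end{align}
We take $m=1.4$~GeV and $\omega=0.3$~GeV, half the mass splitting. The node is then at $2.67/$GeV, close to the value $2.59/$GeV of the overlap used in \cite{AH}.

In this model $r_*=r_c$. To see this, note that $r^3D\propto(r_c^2-r^2)\,r^3K_0(mr)e^{-ar^2}$. The function $\Delta(s)=H(r_ce^{-s})-H(r_ce^s)$ vanishes at $s=0$ and $s=\infty$. Its derivative has the sign of
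\begin{align}
\varphi(s)=8s-2ar_c^2\sinh2s+\ln K_0(mr_ce^s)-\ln K_0(mr_ce^{-s}).
\end{align}
If $\varphi$ is concave for $s>0$, then $\varphi(0)=0$ implies that $\Delta$ first increases and then decreases. Hence $\Delta\ge0$, which means $r_-r_+\le r_c^2$.

Concavity of $\varphi$ follows if $p(\xi)=\xi K_1(\xi)/K_0(\xi)$ is convex in $\ln\xi$. With a dot denoting $d/d\ln\xi$, Bessel's equation gives $\dot p=p^2-\xi^2>0$ and $\ddot p=2p\dot p-2\xi^2$. At a zero of $\ddot p$ one finds $\dot p=p^2/(1+p)$ and $\dddot p=2\dot p(\dot p-2p)<0$. Every zero is thus a downward crossing. Since $\ddot p=\xi+O(1)$ is positive at large $\xi$, there is no zero, and $\ddot p>0$.

The moments $I(\gamma)=\int dr\,r^{1+2\gamma}K_0(mr)e^{-ar^2}$ follow from integrating $(\nabla^2-m^2)K_0(mr)=0$ against $r^{2\gamma+2}e^{-ar^2}$. With $X(\gamma)=aI(\gamma+1)/I(\gamma)$ and $\zeta=m^2/(4a)=14/3$,
\begin{align}
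X(\gamma)&=\frac{(1+\gamma)^2}{2\gamma+3+\zeta-X(\gamma+1)}, & \rho(\gamma)&=\sqrt{\tfrac32}\left[1-\tfrac43X(\gamma)\right], & r_c^2&=\frac{X(1/2)}{a}.
\end{align}
Since $K_0$ decreases, $0<X(\gamma)<1+\gamma$. Inserting these limits at $\gamma=7$ and $\gamma=13/2$ and iterating downwards fixes the digits shown in Tab.~\ref{tab:rho}. We obtain $r_*=r_c=1.64/$GeV.

\begin{table}[t]
\centering
\caption{Cross-section ratio for oscillator wave functions.}
\label{tab:rho}
\medskip
\begin{tabular}{l|c|c|c|c}
 & $\gamma$ & $X(\gamma)$ & $\rho(\gamma)^2$ & $\rho(\gamma)^2/\rho(1)^2$\\ \hline
color transparency & $1$ & $0.4549$ & $0.23$ & $1$\\
bound for linear evolution & $1/2$ & $0.2808$ & $0.59$ & $2.5$\\
limit of non-linear evolution & $0$ & $0.1387$ & $1.00$ & $4.3$
\end{tabular}
\end{table}

The scale $Q_\times$ solves $F(\zeta')=F(\zeta)$ with $\zeta'=m^2/(4a+Q_\times^2)$, where
\begin{align}
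F(\zeta)&=m^4\!\int_0^\infty\! dr\,r\,(r_c^2-r^2)K_0(mr)\,e^{-m^2r^2/(4\zeta)}=m^2r_c^2\,g-4\zeta\left[(1+\zeta)g-\zeta\right].
\end{align}
Here $g=\zeta e^\zeta{\rm E}_1(\zeta)$, with ${\rm E}_1$ the exponential integral. From $F(14/3)=2.240$, $F(0.75)=2.246$ and $F(0.70)=2.214$ we find $Q_\times^2\simeq2.2$~GeV$^2$ and $N_\times\simeq0.77$.

Result 1 thus gives $R\le\rho_c$ for GBW input with $Q^2\le1.49$~GeV$^2$. The fit \cite{GS} used in \cite{AH} has $Q_s^2=(4\cdot10^{-5}/x)^{0.248}$~GeV$^2$. It meets this condition comfortably for the proton, where $Q_s^2=0.25$~GeV$^2$ at $x_0=0.01$. With the $A^{1/3}$ scaling of \cite{AH}, it meets it for lead if $x_0\ge0.011$.

The same fit reaches $Q_\times$ at $x\approx2\cdot10^{-6}$ for the proton and at $x\approx2\cdot10^{-3}$ for lead. For the proton, essentially the whole GBW rise in the LHC range therefore lies among values which linear evolution also attains. For lead the threshold is passed inside the LHC range. This last estimate relies on the crude $A^{1/3}$ scaling, and a smaller nuclear saturation scale moves the crossing to smaller $x$.

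The absolute values in Tab.~\ref{tab:rho} depend on the wave function and are only an illustration. The threshold for the boosted Gaussian overlaps can be read off from \cite{AH}, where the first moments $\langle r\rangle_V=\int dr\,r^2\Sigma_V/\int dr\,r\,\Sigma_V$ are given. By Eq.~\eqref{eq:rho},
\begin{align}
\frac{\rho_c^2}{\rho(0)^2}=\left(\frac{\langle r\rangle_{\Psi(2s)}}{\langle r\rangle_{J/\Psi}}\right)^2=\left(\frac{0.72}{0.89}\right)^2\simeq0.65 ,
\end{align}
to be compared with $0.59$ for the oscillator. For these overlaps, \eqref{eq:W} requires the quotient of the normalized overlaps to cross $0.81$ only once. The four bins in $r$ tabulated in \cite{AH} give $1.13$, $1.12$, $0.86$ and a negative value. This is consistent with \eqref{eq:W}, but we have not proven \eqref{eq:W} for that parametrization.

\section{Conclusions}
\label{sec:concl}

We have derived a quantitative form of the proposal \cite{HP,AH} to detect non-linear evolution through the ratio of $\Psi(2s)$ and $J/\Psi$ photoproduction cross-sections. Both linear and non-linear evolution can produce a rise, and the two are distinguished by the value that is reached. For the same dilute input, for instance the GBW form with $Q\le2/r_*$,
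\begin{align}
R_{\rm BFKL}(Y)\;\le\;\rho(1/2)\;<\;\rho(0)=\lim_{Y\to\infty}R_{\rm BK}(Y)\qquad\text{for all }Y\ge0,
\end{align}
with fixed or parent dipole running coupling. The threshold $\rho(1/2)$ depends only on the overlaps. A measured ratio above it excludes this whole class of linear descriptions, whatever the size of the coupling or the profile of the target. A ratio below it does not exclude saturation. Our estimates point to lead as the target on which to look for the crossing.

The analysis has three main limits. First, it uses the leading order kernel. Other running coupling prescriptions, DGLAP evolution and the collinearly improved equations used in \cite{CCV,HR} are not covered. Corrections that break the symmetry $\gamma\to1-\gamma$ can shift the threshold, and the jump kernel loses positivity at fixed next-to-leading order \cite{PMS}. Second, the BK results assume a homogeneous target, although the linear bound does not. Third, the numerical value of the threshold carries the uncertainty of the $\Psi(2s)$ wave function. The most useful next step would be to extend Result 1 to a resummed kernel in the target rapidity \cite{DIMST}.

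\end{document}
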